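\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\D}{\mathcal{D}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rng}{\mathsf{rng}}
\newcommand{\xr}[1]{\xrightarrow{#1}}
\newcommand{\op}[1]{\mathtt{#1}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Bisimilarity in Fresh-Register Automata by Sifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Murawski, Ramsay and Tzevelekos classified the complexity of bisimilarity for register and fresh-register automata. The problem is EXPTIME-complete if registers may hold duplicates or be erased, PSPACE-complete if neither is allowed, and in NP if, moreover, all registers are filled. Their PSPACE and NP bounds rest on a calculus of symbolic bisimulations, developed once without and once with global freshness, and on results about permutation groups.

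We give a short, elementary proof of the whole classification. A single lemma, in which one configuration is turned into another register by register, yields both the polynomial bound on the depth of Attacker's winning strategies and the NP certificates. It covers global freshness directly and uses no results from group theory. All the lower bounds come from one reduction.
\end{abstract}

\maketitle

\section{Introduction}

A register automaton~\cite{KF94} reads names from an infinite alphabet and remembers a bounded number of them. It can therefore check that a name is absent from its registers. A fresh-register automaton~\cite{Tze11} can also check that a name has never been seen before, which makes it suitable for modelling name creation. For both models, the cost of deciding bisimilarity depends on how registers may be used. Their contents may be required to be distinct ($S$) or allowed to repeat ($M$). Independently, they may be always filled ($F$), possibly empty but never erased ($\#_0$), or erasable ($\#$). The following classification is the main result of Murawski, Ramsay and Tzevelekos~\cite{MRT25}.

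\begin{thm}\label{t:main}
For register automata and for fresh-register automata alike, bisimilarity has the following complexity.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$(M\#)$, $(M\#_0)$, $(MF)$, $(S\#)$ & $(S\#_0)$ & $(SF)$\\
\hline
EXPTIME-complete & PSPACE-complete & in NP\\
\hline
\end{tabular}
\end{center}
\end{thm}

The difficult parts are the PSPACE and NP upper bounds. In~\cite{MRT25}, bisimulations are first recast as symbolic relations over partial permutations. These are shown to be closed under composition and extension, and characteristic sets and groups are extracted from them. The PSPACE bound then comes from a bound on subgroup chains~\cite{Bab86}. The NP bound comes from small generating sets~\cite{MN87} and a polynomial-time membership test~\cite{FHL80}. Global freshness calls for a second, larger symbolic calculus over $3r$ indices, where $r$ is the number of registers.

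Our proof works with the configurations themselves. The \emph{level} of a pair of configurations is the number of rounds that Defender can survive from it. We sort pairs into \emph{kinds}, essentially by the first register in which they differ, and select in each kind a pair of greatest level, its \emph{pivot}. A renamed copy of a pivot repairs the first difference in any pair of its kind, and does so without lowering the level. Hence any two configurations are joined by a chain of at most $r+1$ copies of pivots, and their level is the least level of a link (Lemma~\ref{l:sift}). Both bounds can be read off from this.
\begin{itemize}
\item Every finite level is the level of a pivot. Only polynomially many pivots are relevant to a play without erasure, so Attacker, if he can win, wins in polynomially many rounds.
\item Bisimilar configurations are joined by short chains of bisimilar pivots. With filled registers there are only polynomially many pivots altogether, and these chains form a certificate.
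\end{itemize}
The resulting depth bound, $O(r|Q|^2+r^3|Q|)$ for state set $Q$, is of the same order as the one in~\cite{MRT25}. Apart from basic properties of bisimilarity, we rely only on the standard facts that APTIME $=$ PSPACE and APSPACE $=$ EXPTIME~\cite{CKS81}, and that truth of quantified Boolean formulas in prenex conjunctive normal form is PSPACE-complete~\cite{SM73}.

\para{Related Work}
Repairing the first difference with the help of a table is Sims's \emph{sifting} procedure for permutation groups~\cite{Sim70}, which also underlies~\cite{FHL80}. What we add is to sift pairs of configurations, and to choose table entries of greatest level, so that one table serves all approximants of bisimilarity at once. Replacing one side of a pair by a configuration equivalent to it at a higher level is a familiar step in Jan\v{c}ar's work on first-order grammars~\cite{Jan18}. Our certificates are bisimulations up to equivalence, in the tradition of~\cite{HK71,Cau90}.

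Several ideas are retained from~\cite{MRT25}. The size of the history matters only up to about $2r$ (an observation that goes back to~\cite{Tze11}), and the set of filled registers only grows in the absence of erasure. Bits can be stored as empty or filled registers, and emptiness can be mimicked by two equal registers. Our hardness proof merges the reductions of~\cite{MRT25} and, like them, uses Defender's forcing~\cite{JS08}.

Later work gives efficient equivalence tests for \emph{deterministic} automata~\cite{MRT18,BFGT25,Fuj26}; the first and last of these build on group-based generating systems. We know of no other proof of Theorem~\ref{t:main}. The paper~\cite{MRT25} also applies its depth bound to deterministic language equivalence and proves an undecidability result for pushdown automata. We do not revisit these two results.

\para{Structure}
Section~\ref{s:prelim} fixes the definitions. The three columns of Theorem~\ref{t:main} are proved in Sections~\ref{s:exp}, \ref{s:pspace} and~\ref{s:np} respectively. The sifting lemma is in Section~\ref{s:sift}.

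\section{Preliminaries}\label{s:prelim}

We write $[i,j]$ for $\{i,i+1,\dots,j\}$.

\subsection{Bisimilarity}

Consider a labelled transition system in which each configuration has finitely many successors for each label. A \emph{round} of the bisimulation game from a pair $(x,y)$ consists of a \emph{move} by Attacker, which is a transition from $x$ or from $y$, and a \emph{reply} by Defender, which is a transition with the same label from the other configuration. Play continues from the two targets, and Defender loses if he has no reply. The configurations are \emph{bisimilar}, $x\sim y$, if Defender can avoid losing forever.

Let $\sim_0$ relate all pairs, and let $x\sim_{k+1}y$ if every move from $(x,y)$ has a reply that leads into $\sim_k$. By induction on $k$, these are equivalence relations and ${\sim_{k+1}}\subseteq{\sim_k}$. The \emph{level} of a pair is
\[
\lev(x,y)=\sup\{k\mid x\sim_k y\}\in\mathbb{N}\cup\{\infty\}.
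\]

\begin{lem}\label{l:lev}
For all configurations $x,y,z$:
\begin{enumerate}
\item $x\sim y$ if and only if $\lev(x,y)=\infty$;
\item $\lev(x,y)=\lev(y,x)$ and $\lev(x,z)\ge\min(\lev(x,y),\lev(y,z))$;
\item if $\lev(x,y)=k$ with $0<k<\infty$, then some round leads from $(x,y)$ to a pair of level $k-1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Bisimilar pairs clearly have infinite level. Conversely, a move from a pair of infinite level has replies of arbitrarily high level. There are finitely many replies, so one has infinite level, and Defender chooses it.

(2) Each $\sim_k$ is an equivalence.

(3) As $x\not\sim_{k+1}y$, there is a move all of whose replies have level below $k$. As $x\sim_k y$, one of these replies has level at least $k-1$.
\end{proof}

\subsection{Fresh-register automata}

Fix an infinite set $\D$ of \emph{names} and a symbol $\#\notin\D$. An \emph{assignment} is a map $\rho:[1,r]\to\D\cup\{\#\}$, where $\rho(i)=\#$ means that register $i$ is empty. We write $\dom(\rho)$ for the set of non-empty registers and $\rng(\rho)$ for the set of names they hold.

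\begin{defi}
A \emph{fresh-register automaton} (FRA) with $r$ registers consists of finite sets $Q$ of states, $\Sigma$ of tags and $\delta$ of transitions. A transition has the form $q\xr{t,X,i,Z}q'$, where $t\in\Sigma$, the guard $X$ is a subset of $[1,r]$ or the symbol $\circledast$, $Z\subseteq[1,r]$ and $i\in[0,r]\setminus Z$.

A \emph{configuration} is a triple $(q,\rho,H)$ whose \emph{history} $H$ is a finite set with $\rng(\rho)\subseteq H\subseteq\D$. In this configuration the transition above can \emph{read} the name $d$ if
\[
X=\{j\mid\rho(j)=d\},\qquad\text{or}\qquad X=\circledast\ \text{ and }\ d\notin H.
\]
It then yields $(q,\rho,H)\xr{(t,d)}(q',\rho',H\cup\{d\})$, where $\rho'$ results from $\rho$ by writing $d$ into register $i$ (if $i\neq0$) and emptying the registers in $Z$. A \emph{register automaton} (RA) is an FRA that does not use $\circledast$.
\end{defi}

The disciplines are the following restrictions, each of which is preserved along runs.
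\begin{itemize}
\item Under ($S$), assignments are injective on their non-empty registers, and a guard that is a non-empty set must be a singleton and come with $i=0$.
\item Under ($\#_0$), every transition has $Z=\emptyset$.
\item Under ($F$), every transition has $Z=\emptyset$ and no register is empty.
\end{itemize}
The disciplines ($M$) and ($\#$) impose nothing.

A \emph{position} is a pair of configurations with the same history. A round always leads from a position to a position. The problem $\sim$-FRA($XY$) asks, given an FRA obeying disciplines $X$ and $Y$ and a position $(x,y)$, whether $x\sim y$. Assignments are written out in full, so $r$ is at most the size of the input.

Histories have no effect on an RA and are then omitted. The corresponding problem $\sim$-RA($XY$) is thus a special case of $\sim$-FRA($XY$): take the names in the two assignments as the history. We accordingly prove upper bounds for FRAs and lower bounds for RAs.

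\section{The EXPTIME-complete disciplines}\label{s:exp}

\begin{thm}\label{t:exp}
For $XY\in\{M\#,M\#_0,MF,S\#\}$, both $\sim$-RA($XY$) and $\sim$-FRA($XY$) are EXPTIME-complete.
\end{thm}

Each of these problems is a special case of $\sim$-FRA($M\#$), and each contains $\sim$-RA($MF$) or $\sim$-RA($S\#$). The theorem therefore follows from Propositions~\ref{p:exp} and~\ref{p:exphard}.

\subsection{EXPTIME algorithm}

The \emph{age} of a configuration or position with history $H$ is $\min(|H|,2r+1)$.

\begin{defi}
The \emph{type} of a position records its two states, its age, which of its $2r$ registers are empty, and which of them hold equal names. The \emph{status} of a name $d$ in the position records which of the $2r$ registers hold $d$, and whether $d$ belongs to the history.
\end{defi}

At most $2r+2$ statuses occur in a position.

\begin{lem}\label{l:type}
Let $P$ be a position.
\begin{enumerate}
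\item The type of $P$ determines which statuses occur in $P$.
\item The type of $P$ and the status of $d$ determine which transitions can read $d$ on each side, and the type of the position reached by any two such transitions, one on each side.
\item The type of $P$ determines its level.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P$ have history $H$ and age $h$, and let its registers hold $s$ distinct names.

(1) The statuses of the stored names are given by the type, and names outside $H$ always exist. An unstored name exists in $H$ exactly when $|H|>s$. Since $s\le 2r$, this is equivalent to $h>s$.

(2) The status decides every guard. After the round, each register is empty, unchanged or holds $d$, as dictated by the transitions, so the new equalities are determined. The new age is $h$ if $d\in H$, and $\min(h+1,2r+1)$ otherwise.

(3) If membership in $\sim_k$ depends only on the type, then by (1) and (2) so does membership in $\sim_{k+1}$.
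\end{proof}

We may therefore speak of the level of a type, and play the game on types: Attacker picks a side, a status and a transition, and Defender picks a transition. Types have polynomial size, and the outcome of a round is computable in polynomial time.

\begin{prop}\label{p:exp}
$\sim$-FRA($M\#$) is in EXPTIME.
\end{prop}
\begin{proof}
Compute the sets of types in $\sim_0,\sim_1,\dots$, each from the previous one, until two consecutive sets agree. The sets decrease and there are exponentially many types, so this takes exponential time. The last set consists of the types of infinite level.
\end{proof}

\subsection{EXPTIME hardness}

We pass through a simple kind of game, which will also give PSPACE-hardness later.

\begin{defi}
A \emph{bit game} over bits $[1,m]$ is a finite set of nodes, each carrying one instruction from the table below, where $n\geq0$, $i\in[1,m]$ and $w,v_1,\dots,v_n$ are nodes. The set $W$ of \emph{winning} pairs $(v,b)$, with $v$ a node and $b\subseteq[1,m]$, is the least set closed under these rules.
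\begin{center}
\begin{tabular}{l|l}
instruction at $v$ & $(v,b)\in W$ if\\
\hline
$\op{or}(v_1,\dots,v_n)$ & $(v_l,b)\in W$ for some $l$\\
$\op{and}(v_1,\dots,v_n)$ & $(v_l,b)\in W$ for all $l$\\
$\op{set}\ i;\ w$ & $(w,b\cup\{i\})\in W$\\
$\op{clear}\ i;\ w$ & $(w,b\setminus\{i\})\in W$\\
$\op{test}\ i;\ w$ & $i\in b$ and $(w,b)\in W$
\end{tabular}
\end{center}
\end{defi}

\begin{lem}\label{l:red}
Given a bit game and a pair $(v,b)$, one can construct in polynomial time an instance of $\sim$-RA($S\#$), and also one of $\sim$-RA($MF$), whose configurations are bisimilar if and only if $(v,b)\notin W$. If the game does not use $\op{clear}$, the first instance obeys $(S\#_0)$.
\end{lem}
\begin{proof}
An assignment $\rho$ encodes a set of bits $b(\rho)$ as follows. For $(S\#)$ there are $m$ registers, and $i\in b(\rho)$ if register $i$ is filled. For $(MF)$ there are $m$ pairs of registers $i,i'$, different pairs never share a name, and $i\in b(\rho)$ if $\rho(i)\ne\rho(i')$. Operations are implemented by transitions with the following components $(X,i,Z)$.
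\begin{center}
\begin{tabular}{l|l|l}
 & $(S\#)$ & $(MF)$\\
\hline
$\op{skip}$ & $(\emptyset,0,\emptyset)$ & $(\emptyset,0,\emptyset)$\\
$\op{set}\ i$ & $(\emptyset,i,\emptyset)$ & $(\emptyset,i,\emptyset)$\\
$\op{clear}\ i$ & $(\emptyset,0,\{i\})$ & $(\{i'\},i,\emptyset)$ and $(\{i,i'\},0,\emptyset)$\\
$\op{test}\ i$ & $(\{i\},0,\emptyset)$ & $(\{i\},0,\emptyset)$
\end{tabular}
\end{center}
In both encodings, $\op{test}\ i$ can read some name exactly when $i\in b(\rho)$, and the other operations always can. Each operation has the intended effect on $b(\rho)$, and the new assignment is determined by $\rho$ and the name read. Only $\op{clear}$ erases a register.

The automaton has two states $v^L,v^R$ for each node $v$. Tags are positive integers, and $u\xr{l}u'$ denotes a $\op{skip}$ transition with tag $l$.
\begin{itemize}
\item If $v$ is a $\op{set}$, $\op{clear}$ or $\op{test}$ node with successor $w$, add that operation, with tag $1$, from $v^L$ to $w^L$ and from $v^R$ to $w^R$.
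\item If $v$ is $\op{or}(v_1,\dots,v_n)$, add $v^L\xr{l}v_l^L$ and $v^R\xr{l}v_l^R$ for $l\in[1,n]$.
\item If $v$ is $\op{and}(v_1,\dots,v_n)$, add new states $c_0,\dots,c_n$ and, for all $l\in[0,n]$ and $j\in[1,n]$, the transitions
\[
v^L\xr{1}c_l,\qquad v^R\xr{1}c_j,\qquad c_j\xr{j}v_j^R,\qquad c_l\xr{j}v_j^L\ \ (l\neq j).
\]
\end{itemize}
Write $\langle u,u'\rangle_\rho$ for the pair $((u,\rho),(u',\rho))$. We show that Attacker wins from $\langle v^L,v^R\rangle_\rho$ exactly when $(v,b(\rho))\in W$.

If $(v,b(\rho))\in W$, Attacker follows a derivation of this fact, and we argue by induction on it. At an $\op{and}$ node he moves to $c_0$. Defender either has no reply or moves to some $c_j$ with $j\geq1$, and then tag $j$ leads to $\langle v_j^L,v_j^R\rangle_\rho$. At any other node Attacker performs the operation, or plays the tag of a winning successor, and the reply is forced.

Otherwise, Defender keeps the play among pairs of the forms
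\[
\langle u,u\rangle_\rho,\qquad
\langle v^L,v^R\rangle_\rho\ \text{ with }(v,b(\rho))\notin W,\qquad
\langle c_0,c_j\rangle_\rho\ \text{ with }(v_j,b(\rho))\notin W.
\]
At an $\op{and}$ node he picks $j$ with $(v_j,b(\rho))\notin W$ and answers a move to $c_0$ by $c_j$. Any other move from such a node he answers by going to the same state as Attacker. From $\langle c_0,c_j\rangle_\rho$, tag $j$ leads to $\langle v_j^L,v_j^R\rangle_\rho$ and the other tags lead to identical configurations. In all remaining cases he copies Attacker's move.
\end{proof}

\begin{prop}\label{p:exphard}
$\sim$-RA($S\#$) and $\sim$-RA($MF$) are EXPTIME-hard.
\end{prop}
\begin{proof}
Every language in EXPTIME is accepted by a one-tape alternating Turing machine whose head stays within polynomially many cells. We take every state to be existential or universal, an accepting state being a universal one with no moves. Given an input word, introduce a bit $(k,a)$ for ``cell $k$ holds letter $a$'', and a node $[q,k]$ for ``the state is $q$ and the head is on cell $k$''. With auxiliary nodes, let $[q,k]$ be the $\op{or}$, over all letters $a$, of
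\[
\op{test}\ (k,a);\ \op{clear}\ (k,a);\ [q,k,a].
\]
Here $[q,k,a]$ is the $\op{or}$ (for existential $q$) or the $\op{and}$ (for universal $q$) of
\[
\op{set}\ (k,a');\ [q',k+e]
\]
over the machine's moves $(q',a',e)$ from $(q,a)$, where $e=\pm1$. Nodes for cells out of range are $\op{or}()$. If $b$ encodes a tape, only the scanned letter passes its test, so the rules for $([q,k],b)\in W$ are those that define acceptance. Now apply Lemma~\ref{l:red} and closure of EXPTIME under complement.
\end{proof}

\section{PSPACE-completeness for distinct registers without erasure ($S\#_0$)}\label{s:pspace}

\begin{thm}\label{t:pspace}
$\sim$-RA($S\#_0$) and $\sim$-FRA($S\#_0$) are PSPACE-complete.
\end{thm}

This follows from Propositions~\ref{p:pspace} and~\ref{p:pspacehard}. Throughout Sections~\ref{s:sift} and~\ref{s:depth} we fix an FRA obeying $(S\#_0)$, so all assignments are injective on their non-empty registers.

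\subsection{Sifting}\label{s:sift}

The \emph{shape} of a configuration $(q,\rho,H)$ of age $h$ is $(q,\dom(\rho),h)$.

\begin{defi}
Let $(x,y)$ be a position with $x\neq y$, and let $\rho,\sigma$ be the assignments of $x,y$. Its \emph{kind} is defined as follows.
\begin{itemize}
\item If $x$ and $y$ have different shapes, the kind is the pair of shapes.
\item If they have the same shape $s$, the kind is $(s,i,j)$. Here $i$ is the first register with $\rho(i)\neq\sigma(i)$, and $j$ is the register with $\rho(j)=\sigma(i)$, or $j=0$ if there is none.
\end{itemize}
The type of a position determines its kind, and there are finitely many types. For each kind that occurs, we fix a type of that kind whose level is greatest, and call it the \emph{pivot} of the kind.
\end{defi}

Any type of the right kind can be used to bring $x$ closer to $y$.

\begin{lem}\label{l:step}
Let $(x,y)$ be a position with $x\ne y$, and let $\tau$ be a type of the same kind. Then there is a position $(x,z)$ of type $\tau$ such that $z$ has the shape of $y$. If the kind is $(s,i,j)$, we can also arrange that $z$ and $y$ agree on registers $1,\dots,i$.
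\end{lem}
\begin{proof}
Write $x=(p,\rho,H)$ and $y=(q,\sigma,H)$, and take a position $((p,\alpha,K),(q,\beta,K))$ of type $\tau$. The kinds agree, so $\dom(\alpha)=\dom(\rho)$, $\dom(\beta)=\dom(\sigma)$, and the two positions have the same age $h$.

Since $\alpha$ and $\rho$ are injective, $f(\alpha(l))=\rho(l)$ defines an injection $f:\rng(\alpha)\to H$. If the kind is $(s,i,0)$, then $\beta(i)\notin\rng(\alpha)$ and $\sigma(i)\notin\rng(\rho)$, and we extend $f$ injectively by $f(\beta(i))=\sigma(i)$. In every case,
\[
|\rng(\alpha)\cup\rng(\beta)|\le\min(|K|,2r)\le h\le|H|,
\]
so $f$ extends further to an injection $\rng(\alpha)\cup\rng(\beta)\to H$. Put $f(\#)=\#$ and $z=(q,f\circ\beta,H)$. Then $z$ has the shape of $y$, and $(x,z)$ has type $\tau$ because $\rho=f\circ\alpha$ and $f$ is injective.

Suppose the kind is $(s,i,j)$. For $l<i$ we have $f(\beta(l))=f(\alpha(l))=\rho(l)=\sigma(l)$. If $j\ne0$, then $f(\beta(i))=f(\alpha(j))=\rho(j)=\sigma(i)$. If $j=0$, then $f(\beta(i))=\sigma(i)$ by construction.
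\end{proof}

\begin{exa}
Let $x$ and $y$ have the same shape $s$ and register contents $abc$ and $bda$. Their kind is $(s,1,2)$. If $\tau$ is the type that swaps the first two registers, then $z$ holds $bac$. The first register is now correct, and $(z,y)$ has kind $(s,2,0)$.
\end{exa}

A \emph{chain} for a position $(x,y)$ is a sequence $x=z_0,z_1,\dots,z_n=y$ of configurations with a common history, where $0\le n\le r+1$. Its \emph{links} are the positions $(z_l,z_{l+1})$.

\begin{lem}[Sifting]\label{l:sift}
Every position $(x,y)$ has a chain in which $z_1,\dots,z_n$ have the shape of $y$, and the type of every link is a pivot of level at least $\lev(x,y)$. If $\lev(x,y)$ is finite, one of these pivots has level exactly $\lev(x,y)$.
\end{lem}
\begin{proof}
Let $k=\lev(x,y)$ and $z_0=x$. We maintain $\lev(z_l,y)\ge k$. While $z_l\ne y$, obtain $z_{l+1}$ by applying Lemma~\ref{l:step} to $(z_l,y)$ and the pivot of its kind. By the choice of pivots,
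\[
\lev(z_l,z_{l+1})\ge\lev(z_l,y)\ge k,
\]
and Lemma~\ref{l:lev}(2) gives $\lev(z_{l+1},y)\ge k$. After the first step the shape is that of $y$, and each later step lengthens the initial segment of registers that agree with $y$. So we reach $y$ within $r+1$ steps.

If $k$ is finite and all links had level above $k$, then Lemma~\ref{l:lev}(2) would give $\lev(x,y)>k$, a contradiction.
\end{proof}

\subsection{Bounding the depth of Attacker's strategies}\label{s:depth}

The \emph{profile} of a position with assignments $\rho,\sigma$ and age $h$ is $(\dom(\rho),\dom(\sigma),h)$. Let
\[
\lambda=|Q|^2+r^2|Q|.
\]
For a fixed profile $(R_1,R_2,h)$, \emph{the chains of Lemma~\ref{l:sift} for all positions with that profile use at most $\lambda$ pivots in total}. Indeed, the kind of a link is either $((p,R_1,h),(q,R_2,h))$ with $p,q\in Q$, or $((q,R_2,h),i,j)$ with $q\in Q$, $i\in[1,r]$ and $j\in[0,r]\setminus\{i\}$.

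\begin{prop}\label{p:depth}
If $(x,y)$ is a position with $x\not\sim y$, then $\lev(x,y)<(4r+2)\lambda$. That is, Attacker can win within $(4r+2)\lambda$ rounds.
\end{prop}
\begin{proof}
Let $k=\lev(x,y)$, which is finite. By Lemma~\ref{l:lev}(3), some play from $(x,y)$ visits positions of levels $k,k-1,\dots,0$. Registers are never erased and histories only grow, so each change of the profile $(R_1,R_2,h)$ along the play increases $|R_1|+|R_2|+h$. This number lies in $[0,4r+1]$, so at most $4r+2$ profiles occur. The chains of the positions visited therefore use at most $(4r+2)\lambda$ pivots. By Lemma~\ref{l:sift}, each of the $k+1$ numbers $0,\dots,k$ is the level of one of these pivots. Hence $k+1\le(4r+2)\lambda$.
\end{proof}

\begin{prop}\label{p:pspace}
$\sim$-FRA($S\#_0$) is in PSPACE.
\end{prop}
\begin{proof}
By Proposition~\ref{p:depth}, it is enough to play $(4r+2)\lambda$ rounds of the game on types. An alternating machine does this in polynomial time.
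\end{proof}

\subsection{PSPACE hardness}

\begin{prop}\label{p:pspacehard}
$\sim$-RA($S\#_0$) is PSPACE-hard.
\end{prop}
\begin{proof}
Given a closed quantified Boolean formula in prenex conjunctive normal form, build a bit game with one bit per literal, starting from $b=\emptyset$. For each quantified variable $\xi$ in turn, an $\op{or}$ node (for $\exists$) or an $\op{and}$ node (for $\forall$) branches to $\op{set}\ \xi$ and $\op{set}\ \neg\xi$, both of which continue to the next stage. The last stage is an $\op{and}$ over the clauses, each clause being the $\op{or}$, over its literals $\ell$, of $\op{test}\ \ell;\ \op{and}()$. The initial pair is winning exactly when the formula is true. The game does not use $\op{clear}$, so the claim follows from Lemma~\ref{l:red} and closure of PSPACE under complement.
\end{proof}

\section{NP bound for distinct, filled registers ($SF$)}\label{s:np}

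When all registers are filled, the only profiles are $([1,r],[1,r],h)$ with $h\in[r,2r+1]$. At most $(r+2)\lambda$ pivots are then needed altogether, and we can afford to guess the bisimilar ones.

\begin{thm}\label{t:np}
$\sim$-RA($SF$) and $\sim$-FRA($SF$) are in NP.
\end{thm}
\begin{proof}
For a set $B$ of positions, a \emph{$B$-chain} is a chain in which every link has the type of some member of $B$. A certificate for an input position $(x,y)$ consists of:
\begin{enumerate}
\item[(a)] a set $B$ of at most $(r+2)\lambda$ positions, with histories of size at most $2r+1$;
\item[(b)] a $B$-chain for $(x,y)$;
\item[(c)] for each $P\in B$ and each move from $P$ that reads the least name of its status (in a fixed enumeration of $\D$), a reply and a $B$-chain for the position reached.
\end{enumerate}
Part (c) involves at most $2(2r+2)|\delta|$ moves for each $P$, and a chain has at most $r+1$ links. Certificates thus have polynomial size. They are checked in polynomial time by firing transitions and comparing types.

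Suppose $x\sim y$. Let $B$ contain one position for each pivot of infinite level in which all registers are filled. Deleting unstored names from the histories, if necessary, achieves (a). By Lemma~\ref{l:sift}, every bisimilar position has a $B$-chain. This gives (b), and also (c), since every move from a bisimilar position has a reply leading to a bisimilar position.

Conversely, suppose a certificate exists. We show by induction on $k$ that $B\subseteq{\sim_k}$, the case $k=0$ being trivial. If $B\subseteq{\sim_k}$, then every position with a $B$-chain lies in $\sim_k$, by Lemma~\ref{l:type}(3) and transitivity. So each move listed in (c) has a reply leading into $\sim_k$. By Lemma~\ref{l:type}(2,3), the same holds when another name of the same status is read. Hence $B\subseteq{\sim_{k+1}}$. All members of $B$ therefore have infinite level, and (b) gives $x\sim y$.
\end{proof}

Theorems~\ref{t:exp}, \ref{t:pspace} and~\ref{t:np} together prove Theorem~\ref{t:main}.

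\section{Conclusion}

Each restriction on registers has one job in the proof. Distinctness makes the renaming in Lemma~\ref{l:step} possible. The absence of erasure leaves only linearly many profiles along a play, which gives PSPACE. Filled registers leave only linearly many profiles overall, which gives NP. Global freshness contributes just one bounded counter, the age, which explains why it affects none of the bounds. The argument does not find the pivots efficiently, and so it does not settle the exact complexity of the $(SF)$ case.

\end{document}
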